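\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\bb{{\mathbf b}}
\def\dd{{\mathrm d}}
\def\rH{{\mathrm H}}
\def\kb{{\bar\Bbbk}}
\def\Bir{\mathrm{Bir}}
\def\Bl{\mathrm{Bl}}
\def\Cr{\mathrm{Cr}}
\def\Pic{\mathrm{Pic}}
\def\ind{\mathrm{ind}}
\def\ord{\mathrm{ord}}
\def\ev{\mathrm{ev}}
\def\dv{\mathrm{div}}

\begin{document}
\title{Boundary curves of volume preserving maps}
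\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of birational automorphisms of complex projective $3$-space preserving the toric volume form is not generated by pseudo-regularizable maps. The same holds in dimension $3$ over every field that contains a primitive fifth root of unity or has a separable quintic extension, including all finite fields, and in dimension at least $4$ over every field. In dimension $3$ we use a new invariant, which records how blown-up curves lie in boundary surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Bbbk$ be a field of any characteristic. The Cremona group $\Cr_n(\Bbbk)$ contains the subgroup $\Bir_\Bbbk(\bP^n,\omega_n)$ of maps that preserve the form
\[
\omega_n=\frac{\dd x_1}{x_1}\wedge\cdots\wedge\frac{\dd x_n}{x_n}.
\]
We ask whether this subgroup is generated by \emph{pseudo-regularizable} elements, that is, by maps which become isomorphisms in codimension $1$ on some birational model. The model need not be proper. Thus the class contains the elements of finite order, the torus $\bG_m^n$, and all mutations $x_n\mapsto f(x_1,\dots,x_{n-1})\,x_n$.

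For $n=2$ and $\Bbbk=\bC$ the answer is positive: by Blanc \cite{Bl}, the group is generated by $\bG_m^2$, $\mathsf{SL}_2(\bZ)$ and an element of order $5$. In higher dimensions, Lin and Shinder \cite{LS24} found an obstruction for $\Cr_n(\Bbbk)$. It is a homomorphism $c$ that counts the birational types of exceptional divisors. Using its version for volume forms \cite{CLKT}, Loginov and Zhang proved the following.

\begin{theo}[\cite{LZ}]\label{theo:LZ}
Pseudo-regularizable elements do not generate $\Bir_\Bbbk(\bP^n,\omega_n)$ if $n\ge4$ and $\Bbbk=\bC$. The same holds for $n\geq 3$ if $\Bbbk$ is a number field, or a function field over a number field, a finite field or an algebraically closed field.
\end{theo}

The case $n=3$, $\Bbbk=\bC$ cannot be decided by $c$, which vanishes on birational automorphisms of complex threefolds \cite{LS24,LS25}. Our main theorem settles this case, and removes every hypothesis on the field for $n\ge4$.

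\begin{theo}[{Corollaries \ref{coro:halphen}, \ref{coro:quintic} and \ref{coro:high}}]\label{theo:main}
Assume one of the following:
\begin{enumerate}
\item $n=3$ and $\Bbbk$ contains a primitive fifth root of unity;
\item $n=3$ and $\Bbbk$ has a separable field extension of degree $5$;
\item $n\ge4$ and $\Bbbk$ is arbitrary.
\end{enumerate}
Then pseudo-regularizable elements do not generate $\Bir_\Bbbk(\bP^n,\omega_n)$. More precisely, they lie in the kernel of a homomorphism onto a nonzero free abelian group, whose rank is $|\Bbbk|$ if $\Bbbk$ is infinite.
\end{theo}

Case (1) includes all algebraically closed fields of characteristic different from $5$. Case (2) includes all finite fields. It also includes every field with a discrete valuation, since $x^5+\pi x+\pi$ is irreducible and separable for a uniformizer $\pi$. So Theorem~\ref{theo:main} contains Theorem~\ref{theo:LZ}. Together with Blanc's theorem it gives the complete answer over $\bC$.

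\begin{coro}
The group $\Bir_\bC(\bP^n,\omega_n)$ is generated by pseudo-regularizable elements if and only if $n\le2$.
\end{coro}

Our tool in dimension $3$ is a homomorphism $\bb$. When a volume preserving map blows up a non-rational curve $C$ in a boundary surface $D$, the invariant $c$ records $C$, whereas $\bb$ records the pair $(D,C)$ with its residue form up to sign. Unlike $c$, it is not defined by counting orbits of divisors, and its vanishing on pseudo-regularizable maps requires a geometric argument (Theorem~\ref{theo:vanish}). To see that $\bb\ne0$ we use the quadro-cubic transformation, as in \cite{LS24,LZ}. Over $\bC$ its two centers are isomorphic elliptic curves. We choose the boundary so that they become fibers of two non-isomorphic Halphen surfaces of index $5$.

Theorem~\ref{theo:main} leaves out some fields in dimension $3$, notably $\bR$ and $\bar\bF_5$. If only proper models are allowed, we can treat these too.

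\begin{theo}[{Corollary \ref{coro:proper}}]\label{theo:proper}
Let $n\ge3$ and let $\Bbbk$ be any field of characteristic different from $2$. There is a surjection $\Bir_\Bbbk(\bP^n,\omega_n)\to\bZ$ that kills every map conjugate to a pseudo-automorphism of a proper variety. In particular, the group is not simple, and it is not generated by $\bG_m^n$ and elements of finite order.
\end{theo}

We do not know the answer to the following.

\begin{ques}
Is $\Bir_\bR(\bP^3,\omega_3)$ generated by pseudo-regularizable elements?
\end{ques}

Several ideas come from earlier work. Genevois, Lonjou and Urech \cite{GLU} obtained $c$ from the action on sets of divisors, and we use the same formalism. Blow-ups inside a toric boundary are central in \cite{GHK}. Proposition~\ref{prop:axis} is analogous to Koll\'ar's theorem on $\bP^1$-links \cite[Section 4.4]{Ko13}. The quartic in Section~\ref{sect:halphen} is a special case of one of M.~Noether's rational quartics; toric models of complex quartic pairs of coregularity $0$ are due to Ducat \cite{Du}. Non-isomorphic Halphen surfaces with isomorphic fibers occur as Fourier--Mukai partners in \cite{Ue}. For $n\ge4$ we follow \cite{LS25}, where genus one curves over function fields are spread out to study $\Cr_n(\Bbbk)$ in characteristic zero.

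The paper is organized as follows. Section~\ref{sect:pre} collects facts on divisors, Halphen surfaces and the quadro-cubic transformation. Section~\ref{sect:inv} defines $\bb$ and proves the vanishing theorem. Sections~\ref{sect:halphen}, \ref{sect:quintic} and \ref{sect:high} prove the three cases of Theorem~\ref{theo:main}, and Section~\ref{sect:proper} proves Theorem~\ref{theo:proper}.

\section{Preliminaries}\label{sect:pre}

\subsection{Divisors and chains}\label{subsec:div}
Put $T=\bG_m^3$, $K=\kb(T)$ and $\omega=\omega_3$. A \emph{model} is a normal $\kb$-variety with function field $K$. A \emph{divisor} is a prime divisor $E$ on some model, identified with its valuation $v_E$. We write $X^{(1)}$ for the set of prime divisors of $X$. For two models these sets differ by finitely many elements.

The log discrepancy of $E$ is $a(E)=1+\ord_E\,\omega$. Suppose that $z_1,\dots,z_m,f_1,\dots,f_r$ is a regular system of parameters at the center of $E$ on a smooth model, and that $\dv(\omega)=-\dv(z_1\cdots z_m)$ there. Then
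\begin{equation}\label{eq:discr}
a(E)\ge v_E(f_1)+\dots+v_E(f_r).
\end{equation}
Indeed, up to a unit $\omega/(f_1\cdots f_r)$ is a wedge of logarithmic differentials, so it has at most a simple pole along $E$. This holds in any dimension.

Let $C$ be a curve on a smooth model. Assume that at its generic point $\dv(\omega)=-D$ with $D$ smooth, say $D=\{z=0\}$ and $C=\{z=f=0\}$. Over this point, blow up $C$, then the intersection of the exceptional divisor with the strict transform of $D$, and so on. We get divisors $E_1,E_2,\dots$, the \emph{chain} over $C$. The valuation $v_{E_i}$ is monomial in $(z,f)$ with weights $(i,1)$. The generic fiber of $E_i\to C$ is a projective line $\ell_i$ over $\kb(C)$. After step $i+1$ this line is no longer modified, and $\omega$ has neither zeros nor poles along it. In particular $a(E_i)=1$. For $h\in K^*$ with $v_D(h)=m$ we have
\begin{equation}\label{eq:limit}
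v_{E_i}(h)=im+\ord_C\big((z^{-m}h)|_D\big)\qquad\text{for } i\gg0.
\end{equation}

A \emph{toric divisor} is, after a monomial change of coordinates, the divisor $\bG_m^2\times\{0\}$ of $\bG_m^2\times\bA^1$. The chain over a curve in it is called \emph{standard}.

\begin{lemm}\label{lemm:toric}
\begin{enumerate}
\item Every divisor has $a(E)\ge0$, with equality only if $E$ is toric.
\item If $a(E)=1$ and $E\notin T^{(1)}$, then $E$ belongs to a unique standard chain.
\item If $g\in\Cr_3(\kb)$ and $g^*\omega=\lambda\omega$ with $\lambda\in\kb$, then $\lambda=\pm1$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $E$ has a center on $T$, then $a(E)$ is at least its codimension. Otherwise we may assume that $v_E$ takes the values $(0,0,i)$ on the coordinates, with $i\ge1$. The center then lies in $D=\bG_m^2\times\{0\}$. By \eqref{eq:discr} we have $a(E)\geq0$, with equality only for $E=D$. If $a(E)=1$, the center is a curve $\{x_3=f=0\}$ and $v_E(f)=1$. After $i$ steps of the chain, the center lies in $E_i\setminus D$, so $E=E_i$ by \eqref{eq:discr}. This proves (1) and (2).

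The proof of (1) works in every dimension, and the residue of $\omega_n$ along a toric divisor is $\pm\omega_{n-1}$. So (3) follows by taking residues three times.
\end{proof}

A \emph{flag} is a pair $(D,C)$, where $a(D)=0$ and $C$ is a divisorial valuation of $\kb(D)$ with non-rational residue field. Exceptional curves over a smooth surface are rational. Hence a flag is the same as a non-rational curve in a toric divisor. We write $\omega_D$ for the residue of $\omega$ along $D$.

\subsection{Halphen surfaces}
By a \emph{Halphen surface of index $m$} we mean a smooth projective rational surface $Z$ with a geometrically irreducible nodal curve $\Gamma\in|-K_Z|$ such that $\cO_\Gamma(\Gamma)$ has finite order $m$. The pencil $|m\Gamma|$ defines a relatively minimal genus one fibration with no multiple fiber other than $m\Gamma$ \cite[Section 2]{CaD}. Since this fiber has type ${}_m\mathrm I_1$, the general fiber is smooth and the $j$-invariant is not constant \cite[Chapter V]{CoD}. All components of singular fibers are rational. We equip $Z$ with a $2$-form whose divisor is $-\Gamma$.

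\begin{lemm}\label{lemm:halphen}
Let $\phi\colon Z\dashrightarrow Z'$ be a birational map of Halphen surfaces that preserves the forms up to a scalar and maps a smooth fiber $C$ birationally to a smooth fiber $C'$. Then $\phi$ is an isomorphism, and $\phi(\Gamma)=\Gamma'$.
\end{lemm}
\begin{proof}
Let $\lambda$ be a coordinate on the base of $Z'$ with polar divisor $C'$. Curves on $Z$ have log discrepancy at most $1$. Curves contracted to a point of $C'$ have log discrepancy at least $2$. So $\phi^*\lambda$ has polar divisor $C$, and it is a coordinate on the base of $Z$. Thus $\phi$ is an isomorphism of generic fibers, and it extends to the relatively minimal models. It matches the polar divisors of the forms.
\end{proof}

\subsection{The quadro-cubic transformation}
The next lemma is classical; see \cite[Section 3]{LS24}. We recall a proof valid over any field.

\begin{lemm}\label{lemm:link}
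Let $C\subset\bP^4$ be a smooth genus one curve embedded by a complete linear system of degree $5$, and let $Q\supset C$ be a smooth quadric. Let $H$ and $E$ be the hyperplane class and the exceptional divisor on $Y=\Bl_CQ$. Then $|2H-E|$ defines a morphism $Y\to\bP^3$. It is the blow-up of a curve $C'\simeq\Pic^2_C$, with exceptional divisor $E'\sim5H-3E$.
\end{lemm}
\begin{proof}
The quadrics through $C$ form a $5$-dimensional space and cut out $C$. As $(2H-E)^3=16-30+15=1$, we get a birational morphism to $\bP^3$. The class $-K_Y=H+(2H-E)$ is ample. By the classification of extremal contractions of smooth threefolds \cite{Ko91}, the morphism is the blow-up of a point or of a smooth curve. The relative canonical class $5H-3E$ is not divisible by $2$, so the center is a curve $C'$ and $E'\sim 5H-3E$.

Intersection numbers show that the fibers of $E'\to C'$ are the lines of $Q$ meeting $C$ in length $2$. This gives a morphism $C'\to\Pic^2_C$. The secants spanned by a pencil of degree $2$ on $C$ sweep out a cubic scroll. It has odd degree, so it is not contained in $Q$, and it meets $Q$ in $C$ and exactly one line of its ruling. Applied to the generic pencil, this gives the inverse morphism.
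\end{proof}

\section{Invariants of volume preserving maps}\label{sect:inv}
In this section $\Bbbk$ is perfect and $G=\Bir_\Bbbk(\bP^3,\omega)$. For an imperfect field, all invariants are computed over its perfect closure. Pseudo-regularizability is preserved by this extension.

\subsection{A graph of divisors}
A \emph{germ} is the local ring $R\subset K$ of a non-rational curve on a smooth model, such that $\omega$ has neither zeros nor poles on $\operatorname{Spec}R$. We say that $R$ \emph{lies on} each prime divisor of $\operatorname{Spec}R$.

\begin{lemm}\label{lemm:germ}
The germs lying on a member $E_i$ of a standard chain are the local rings of the chain at the closed points of $\ell_i$ with non-rational residue field. A germ lying on no member of a standard chain is a local ring of $T$.
\end{lemm}
\begin{proof}
We use twice that a birational morphism with invertible Jacobian is an open immersion. If a germ $R$ lies on no member of a standard chain, then by Lemma~\ref{lemm:toric} the coordinates of $T$ are units in $R$. The second claim follows.

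Suppose that $R$ lies on $E_i$. Take a curve on the normalization of $E_i$ above the closed point of $\operatorname{Spec}R$. It is not rational, so it dominates the base of the ruled surface $E_i$, and defines a closed point $q\in\ell_i$. The local ring $R'$ of the chain at $q$ is a germ. The rank $2$ valuation defined by $E_i$ and $q$ dominates both $R$ and $R'$.

Realize $R'$ on a projective model $Y$, and resolve $\operatorname{Spec}R\dashrightarrow Y$ by blow-ups of closed points $W\to\operatorname{Spec}R$. The center of our valuation is a point of the closed fiber of $W$ which maps to $q$. We claim that the whole closed fiber maps to $q$.

Let $F\simeq\bP^1_\kappa$ be a component of the closed fiber containing a point that maps to $q$. Its generic point maps into $\operatorname{Spec}R'$. We have $a(F)\ge2$, while all prime divisors of $\operatorname{Spec}R'$ have $a=1$. So the generic point of $F$ maps to $q$. A map from $\bP^1_\kappa$ to a non-rational curve factors through $\operatorname{Spec}\kappa$, so all of $F$ maps to $q$. The claim follows by connectedness.

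Hence $R'\subset\rH^0(W,\cO_W)=R$ is a local inclusion. Its Jacobian is a unit, so $R=R'$.
\end{proof}

Let $\cE$ be the set of divisors with $a(E)=1$ that are non-rational surfaces. Join two distinct elements of $\cE$ if some germ lies on both. The group $G$ acts on this graph, and commutes with the Galois group. Put
\[
S=\cE\setminus T^{(1)}.
\]
By Lemma~\ref{lemm:toric}, $S$ is the disjoint union of the standard chains of all flags. We call these chains \emph{rays}. By Lemma~\ref{lemm:germ}, two elements of $S$ are joined exactly when they are consecutive in a ray. So each $E\in S$ starts a unique infinite injective path in $S$, its \emph{tail} $t(E)$. By \eqref{eq:limit}, the valuations in $t(E)$ determine the flag $\rho(E)$ of the ray. Therefore, for $g\in G$,
\begin{equation}\label{eq:tail}
g\,t(E)\subset S\quad\Longrightarrow\quad g\,t(E)=t(gE)\ \text{ and }\ g\,\rho(E)=\rho(gE).
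\end{equation}
For fixed $g$ this applies to all but finitely many $E\in S$, because $S\setminus g^{-1}S$ is finite and a finite set meets only finitely many tails.

\subsection{The invariant $\bb$}
Let $\Theta$ be a $G$-invariant set of flags defined over $\Bbbk$, and put $S_\Theta=\{E\in S:\rho(E)\in\Theta\}$. By \eqref{eq:tail}, the sets $S_\Theta$ and $g^{-1}S_\Theta$ differ by finitely many elements. Hence
\[
\ind_\Theta(g)=|S_\Theta\setminus g^{-1}S_\Theta|-|g^{-1}S_\Theta\setminus S_\Theta|
\]
defines a homomorphism $G\to\bZ$.

\begin{defi}
Two flags $(D,C)$ and $(D',C')$ over $\Bbbk$ have the same \emph{type} if some $\Bbbk$-birational map $D\dashrightarrow D'$ carries $C$ to $C'$ and $\omega_D$ to $\pm\omega_{D'}$. They have the same \emph{oriented type} if the sign can be taken to be $+$. We write $[D,C]$ for the type, and put
\[
\bb(g)=\sum_{\text{types }\Theta}\ind_\Theta(g)\cdot\Theta .
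\]
The sum is finite, so $\bb$ is a homomorphism from $G$ to the free abelian group on types.
\end{defi}

\begin{theo}\label{theo:vanish}
If $g\in G$ is pseudo-regularizable, then $\bb(g)=0$.
\end{theo}

The proof occupies the next two subsections.

\subsection{Axes}
An \emph{axis} is a sequence $(F_j)_{j\in\bZ}$ of distinct Galois invariant elements of $\cE$ such that
\begin{itemize}
\item every finite segment is mapped by some element of $G$ to a path in a ray;
\item $F_j\in S$ for $|j|\gg0$.
\end{itemize}
Its two halves are eventually tails of rays. Their flags $\rho^\pm=(D^\pm,C^\pm)$ are distinct and defined over $\Bbbk$. We call them the \emph{ends} of the axis.

\begin{prop}\label{prop:axis}
Given an axis, there are a smooth model $Y^\circ$, a smooth surface $B$, a curve $C\subset B$, and a flat projective morphism $\pi\colon Y^\circ\to B$ whose generic fiber is a smooth conic, such that:
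\begin{enumerate}
\item $\Delta=-\dv(\omega)$ is \'etale of degree $2$ over $B$, and $C^+$, $C^-$ are the two curves of $\Delta$ above $C$;
\item $\cO_{B,C}$ is the intersection of all germs lying on members of the axis.
\end{enumerate}
Moreover, the two ends have the same type.
\end{prop}
\begin{proof}
\emph{Step 1: a projective model.}
By Lemma~\ref{lemm:germ}, transported by $G$, the germs on $F_j$ correspond to the closed points of a projective line $\ell_j$ over the function field of a non-rational curve. Consecutive lines meet transversally at one rational point, and no other two share a germ.

If $F_j\in S$, all its germs lie on one member of a standard chain. If $F_j\in T^{(1)}$, a germ on $F_j$ that is not a local ring of $T$ has a monomial in its maximal ideal. It therefore corresponds to a zero or pole on $\ell_j$ of a coordinate of $T$, and there are finitely many of these.

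Choose $J$ with $F_j\in S$ for $|j|\ge J$. The germs on the $F_j$ with $|j|\le J$ thus lie in $T$ or on finitely many members of standard chains. Take a smooth projective toric variety containing the toric divisors involved. Delete finitely many points to make the curves involved smooth and disjoint, perform sufficiently many steps of each chain, and compactify. We get a projective model $Y$.

Let $F_{j_-}$ and $F_{j_+}$ be the last divisors extracted over $\rho^-$ and $\rho^+$, and put $F=F_{j_-}+\dots+F_{j_+}$. All germs on components of $F$ are local rings of $Y$, except for the two extreme nodes. These are replaced by transversal intersections with $D^\pm$.

Spreading out, we find an open subset $F^\circ\subset F$ in the smooth locus of $Y$ and a flat proper morphism $F^\circ\to C$ to a smooth non-rational curve. Its fibers are chains of smooth rational curves, one in each $F_j$. Near $F^\circ$, the divisor $F$ has normal crossings and $\omega$ has no zeros. The polar divisor meets $F^\circ$ transversally along sections $C^\pm$ of the two extreme components. Fix a fiber $\ell$. By adjunction, $F_j$ has degree $-2$ on its own component of $\ell$, or $-1$ if $j=j_\pm$. So $F$ has degree $0$ on every component of $\ell$.

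\emph{Step 2: deforming $\ell$.}
The normal bundle of $\ell$ in $Y$ is an extension of $\cO_\ell(F)\simeq\cO_\ell$ by $\cO_\ell$. Since $\rH^1(\cO_\ell)=0$, it is trivial, and the Hilbert scheme of $Y$ is smooth of dimension $2$ at $b_0=[\ell]$. Let $\bar B$ be its component through $b_0$. It contains $C$. Let $\cL\to\bar B$ be the universal family. The evaluation map $\ev\colon\cL\to Y$ is an isomorphism on the fiber $\ell$ and on its conormal bundle, so it is \'etale along this fiber.

The generic member of the family is therefore regular. It is also connected, at worst nodal and of arithmetic genus $0$, so it is a smooth conic. Near $\ell$, the inclusion $F^\circ\simeq\cL|_C\subset\ev^{-1}(F)$ is a section of an \'etale map, hence open. Thus a general member is disjoint from $F$.

\emph{Step 3: no other member meets $\ell$.}
Suppose that $\cL_b$ meets $\ell$. Pull back the family to a smooth curve through $b$ whose general member is smooth and disjoint from $F$, and resolve the total space. We get a fibered surface $\Sigma$ and a morphism $\nu\colon\Sigma\to Y$. The fiber $\Sigma_b$ is connected, has rational components, and maps onto the support of $\cL_b$. After shrinking the base, $\nu^{-1}(F)\subset\Sigma_b$.

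Let $Z$ be a connected component of $\nu^{-1}(F)$ whose image meets $\ell$. Since $C$ is not rational, every rational curve in $F$ that meets $\ell$ lies in $\ell$. Hence $\nu(Z)\subset\ell$. Near $Z$, the pullback of $F$ is then an effective divisor $Z'$ with support $Z$, of degree $0$ on every component of $Z$. As $Z'\cdot\Sigma_b=0$, it meets no other component of $\Sigma_b$. So $Z=\Sigma_b$, and the cycle $\nu_*\Sigma_b$ is supported on $\ell$.

Each $\nu^*F_j$ is vertical, so $F_j\cdot\nu_*\Sigma_b=0$. If a component of $\ell$ were missing from $\nu_*\Sigma_b$, its neighbors would therefore be missing too. So none is missing, and $\ell\subset\cL_b$ as schemes. They have the same Hilbert polynomial, so $b=b_0$.

\emph{Step 4: conclusion.}
The proper map $\ev$ is now an isomorphism over a neighborhood of $\ell$. Restricting $\cL$ to a small neighborhood $B$ of $b_0$ gives $\pi$, and proves (1).

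The germs on the axis are obtained from $Y^\circ$, over the generic point of $C$, by repeatedly blowing up the two points of $\Delta$. So they contain $\cO_{B,C}$. Conversely, let $h$ belong to all of them. By \eqref{eq:limit} it has no pole along $\Delta$. Any other prime divisor of $Y^\circ$ over $\operatorname{Spec}\cO_{B,C}$ passes through one of these germs, since finitely many blow-ups separate it from $\Delta$. So $h$ is regular over $\operatorname{Spec}\cO_{B,C}$, and $h\in\cO_{B,C}$. This proves (2).

The involution of $\Delta$ over $B$ gives a birational map $D^+\dashrightarrow D^-$ carrying $C^+$ to $C^-$; here $D^+=D^-$ is allowed. By the residue theorem on the generic fiber of $\pi$, it carries $\omega_{D^+}$ to $-\omega_{D^-}$. By (2), the subfield $\kb(B)\subset K$ is Galois invariant, so this map is defined over $\Bbbk$.
\end{proof}

\subsection{Pseudo-regularizable maps}
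Theorem~\ref{theo:vanish} follows from Proposition~\ref{prop:axis} and the next statement, applied to each type $\Theta$.

\begin{prop}\label{prop:shift}
Let $g\in G$ be pseudo-regularizable, with $\ind_\Theta(g)\ne0$. Then there is an axis with $\rho^+\in\Theta$ and $\rho^-\notin\Theta$ on which a power of $g$ acts as a nontrivial shift.
\end{prop}
\begin{proof}
After extending scalars and normalizing, we have a model $U$ such that $g$ preserves $U^{(1)}$. The set $A=\cE\setminus U^{(1)}$ is $g$-invariant and differs from $S$ by finitely many elements.

The index is a sum of contributions of the orbits of $g$. Only infinite orbits that lie in $S_\Theta$ at exactly one end contribute. So, possibly after inverting $g$, there is $F_0$ such that $g^mF_0\in S_\Theta$ for $m\gg0$ and $g^mF_0\notin S_\Theta$ for $m\ll0$. This divisor is Galois invariant and lies in $A$.

For $|m|\gg0$ we have $g^mF_0\in S$, its tail lies in $A$, and \eqref{eq:tail} applies to it. So the path $g^{-m}t(g^mF_0)$ is independent of $m$ for $m\gg0$, and also for $m\ll0$. Call these two paths
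\[
(F_0,F_1,F_2,\dots)\qquad\text{and}\qquad(F_0,F_{-1},F_{-2},\dots).
\]
They are Galois invariant and lie in $A$, so they eventually run in $S$. By \eqref{eq:tail}, the flag of the first is in $\Theta$ and the flag of the second is not.

For each $j$ we have $g^mF_j\in S$ for all $m\gg0$. If the orbit of $F_j$ is infinite, this holds because $A\setminus S$ is finite. If it is finite, it lies entirely in $S$, since $g^mF_j\in t(g^mF_0)$ for all $m$ in a half-line.

So a high power of $g$ maps any initial segments of our two paths to injective paths in one ray, with a common origin. If $F_1=F_{-1}$, the two paths would coincide, but their flags differ. Thus they leave the origin in opposite directions, and $\Phi=(F_j)_{j\in\bZ}$ is an axis.

The graph $S$ contains no doubly infinite injective path, so each $g^m\Phi$ meets the finite set $A\setminus S$. Hence $\Phi$ meets $g^N\Phi$ for some $N>0$. Every finite subset of $\Phi\cup g^N\Phi$ is mapped into $S$ by a power of $g$, and vertices of $S$ have at most two neighbors in $S$. It follows that $g^N\Phi=\Phi$. Finally, $g^N$ neither exchanges the ends nor fixes $F_0$.
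\end{proof}

\subsection{Computing the invariant}
Let $X$ be a smooth threefold over $\Bbbk$ with a rational volume form that has no zeros. A \emph{tame chart} of $X$ is a volume preserving $\Bbbk$-birational map $\theta\colon X\dashrightarrow(\bP^3,\omega)$ which identifies two open subsets whose complements contain only $\Bbbk$-rational prime divisors.

\begin{lemm}\label{lemm:compute}
Let $\theta$ and $\theta'$ be tame charts of $X$ and $X'$. Let $\varphi\colon X\dashrightarrow X'$ be a volume preserving map that induces $\Bl_CX\simeq\Bl_{C'}X'$, with distinct exceptional divisors $E$ and $E'$. Assume that $C$ and $C'$ are smooth geometrically connected curves of positive genus, and that $C$ lies in the polar divisor. Then $C$ and $C'$ define flags $(D,C)$ and $(D',C')$ on components of the polar divisors, and $\sigma=\theta'\varphi\theta^{-1}$ satisfies
\[
\ind_\Theta(\sigma)=\mathbf 1_\Theta(D,C)-\mathbf 1_\Theta(D',C').
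\]
In particular, $\bb(\sigma)=[D,C]-[D',C']$.
\end{lemm}
\begin{proof}
Identify all function fields by $\theta$ and $\varphi$. Since $E$ and $E'$ are not rational, they have $a\geq1$. As $a(E)$ is $2$ minus the multiplicity of the polar divisor along $C$, this multiplicity is $1$. As $E'$ is a divisor of $X$, we have $a(E')=1$, and the multiplicity along $C'$ is $1$ as well. So the flags and their chains are defined.

By tameness, $S=\cE\setminus X^{(1)}$ and $\sigma^{-1}S=\cE\setminus X'^{(1)}$. Thus $S\setminus\{E\}=\sigma^{-1}S\setminus\{E'\}$. The chain $E=E_1,E_2,\dots$ over $C\subset X$ is a path in $S$. So it is the tail of $E$, and $\rho(E)=(D,C)$. Likewise $\rho(\sigma E')=\sigma(D',C')$.

This chain provides a germ at each closed point of $\ell_1$. By Lemma~\ref{lemm:germ}, these are all the germs on $E$. Their other prime divisors are $E_2$ and divisors of $X$, so $E$ is the first element of its ray. Hence \eqref{eq:tail} applies to every element of $S\setminus\{E\}$, and only $E$ and $E'$ contribute to the index.
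\end{proof}

\section{$\bP^3$ with Halphen pencils of index five}\label{sect:halphen}

\begin{prop}\label{prop:halphen}
Assume that $\Bbbk$ contains a primitive fifth root of unity. There are Halphen surfaces $Z$ and $Z'$ of index $5$ such that, for every smooth fiber $C\subset Z$ defined over $\Bbbk$, some $\sigma\in\Bir_\Bbbk(\bP^3,\omega_3)$ satisfies
\[
\bb(\sigma)=[Z,C]-[Z',C']\ne0,
\]
where $C'$ is a smooth fiber of $Z'$.
\end{prop}

We construct $\sigma$ explicitly in the following subsections.

\subsection{Constructing the boundary}
Let $W=y^2+xy-x^3$, and let $\Gamma\subset\bP^2$ be the nodal cubic $W=0$. Its smooth locus is the group $\bG_m$, with origin the flex $O$ at infinity. On $\bA^3_{s,x,y}$ consider
\[
\Omega=\frac{\dd s\wedge\dd x\wedge\dd y}{s\,(W-s)},\qquad D=\{s=W\}\simeq\bA^2_{x,y}.
\]
The residue of $\Omega$ along $D$ is $\pm\,\dd x\wedge\dd y/W$. Define
\[
\theta=(x_1,x_2,x_3)=\left(\frac{s}{W-s},\ \frac{x^3}{W},\ \frac{y}{x+y}\right).
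\]
With $t=y/x$ we have $x_2=x/(t^2+t-x)$ and $x_3=t/(t+1)$, so that
\[
\Omega=\frac{\dd x_1}{x_1}\wedge\frac{\dd x\wedge\dd t}{x(t^2+t-x)}=\theta^*\omega_3 .
\]
The map $\theta$ is an isomorphism from $\{s(W-s)Wxy(x+y)\ne0\}$ onto the subset $\{(1+x_1)(1+x_2)(1-x_3)\ne0\}$ of $T$. So it is a tame chart.

\subsection{Constructing two compactifications}
Let $p\in\Gamma(\Bbbk)$ have order $5$. Substitute $x\mapsto x+a$, $y\mapsto y+a'x+a''$ so that $p$ becomes the origin, with tangent line $y=0$. Then
\[
W=y^2+a_1xy+a_3y-x^3-a_2x^2,
\]
and $a_2a_3\ne0$ because $p$ is a smooth point with $2p\neq O\neq3p$. Put $b=a_3^{-1}$, and define $u,v$ by
\[
x=su,\qquad a_3y=s+s^2v.
\]
Then $W-s=s^2(q+sr)$, where
\[
q=v-a_2u^2+a_1bu+b^2,\qquad r=b^2sv^2-u^3+a_1buv+2b^2v.
\]
With $w=q/s$ we get
\[
\Omega=b\,\frac{\dd s\wedge\dd u\wedge\dd v}{q+sr}=b\,\frac{\dd s\wedge\dd u\wedge\dd v}{s\,(w+r)}.
\]

Let $\bP^3_p$ be the projective space with affine coordinates $s,u,v$. The quartic $q+sr=0$ is the closure of $D$, and $\dv(\Omega)=-D$ on $\bP^3_p$.

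Let $Q_p\subset\bP^4$ be the quadric with affine equation $sw=q$. It is smooth, since $a_2\ne0$. On $Q_p$, the form $\Omega$ has no zeros, and its polar divisor is the cubic section $w+r=0$. The section $s=0$ and the section at infinity are irreducible $\Bbbk$-rational cones, and neither lies in this cubic. So $\dv(\Omega)=-D$ on $Q_p$ as well, and $D\subset Q_p$ is a prime divisor of degree $6$.

The map $\theta$ is a tame chart of both $\bP^3_p$ and $Q_p$.

\subsection{Constructing the curves}
Put $p'=2p$, so that $3p+p'=p+2p'=O$. Blow up $\bP^2$ eight times at $O$ along $\Gamma$, and let $V$ be the resulting surface. Along the line at infinity and the eight exceptional curves, $W$ has poles of orders $3;2,4,6,5,4,3,2,1$. The functions $x$ and $y$ have poles there of orders at most $2$ and $3$. Let $L$ be the polar divisor of $W$. Then $L\sim\Gamma\sim-K_V$ is nef, and
\[
L^2=1,\qquad \cO_\Gamma(L)\simeq\cO_\Gamma(O),\qquad x\in\rH^0(2L),\qquad y\in\rH^0(3L).
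\]
The surfaces $Z=\Bl_pV$ and $Z'=\Bl_{p'}V$ are Halphen of index $5$, since the normal bundles of $\Gamma$ are $\cO_\Gamma(O-p)$ and $\cO_\Gamma(O-p')$. Let $\tilde V=\Bl_{p,p'}V$, with exceptional curves $e$ and $e'$. All these surfaces are birational to $D$. The two Halphen pencils on $\tilde V$ are $|5L-5e|$ and $|5L-5e'|$. Put
\[
M=4L-3e-e',\qquad M'=3L-e-2e'.
\]

\begin{lemm}\label{lemm:systems}
The map $\tilde V\dashrightarrow D\subset Q_p$ is given by five independent sections of $M$. The map $\tilde V\dashrightarrow D\subset\bP^3_{p'}$ is given by a basis of $\rH^0(M')$.
\end{lemm}
\begin{proof}
On $D$ we have $s=W$. The functions
\[
s^2\cdot(1,s,u,v)=(W^2,\ W^3,\ Wx,\ a_3y-W)
\]
are sections of $3L-2e$. Multiplying by $s$ gives four sections of $4L-3e$. A fifth one is
\[
s^3w=(a_3y-W)-a_2x^2+a_1bWx+b^2W^2 .
\]
It vanishes to order $3$ along $e$, because $w=-r$ on $D$ and $s,u,v$ are regular at the generic point of $e$. The restriction of $4L-3e$ to $\Gamma$ is $\cO_\Gamma(p')$, so all five vanish at $p'$. They are independent because $D$ spans $\bP^4$.

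In the same way, the coordinates of $\bP^3_{p'}$ give four independent sections of $3L-2e'$, and these vanish at $p$. It remains to see that $h^0(M')\le4$. On $\tilde V$ we have $\Gamma\sim L-e-e'$. The classes $M'$ and $M'-\Gamma$ have degrees $0$ and $1$ on $\Gamma$, and $M'-2\Gamma\sim L+e$. So $h^0(M')\le1+1+h^0(L)=4$.
\end{proof}

Let $C\in|5L-5e|$ be a smooth fiber of $Z$. Then $M\cdot C=5$. The class $M-C$ is not effective, as $(M-C)\cdot L=-1$. So our five sections restrict to a basis of $\rH^0(C,M)$, and they embed $C$ as a quintic in $D\subset Q_p$. As in the proof of Lemma~\ref{lemm:compute}, $D$ is smooth at the generic point of this quintic.

\subsection{Constructing the map $\varphi$}
Apply Lemma~\ref{lemm:link} to $C\subset Q_p$. No quadric section of $Q_p$ contains $D$. Hence the four quadrics through $C$ restrict to independent sections of
\[
2M-C\sim M'.
\]
By Lemma~\ref{lemm:systems}, after a linear change of coordinates the quadro-cubic transformation becomes a map
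\[
\varphi\colon Q_p\dashrightarrow\bP^3_{p'}
\]
that restricts to the identity on $D$. On $\Bl_CQ_p$ we have $\dv(\Omega)=-D$. So $\varphi_*\Omega$ and $\Omega$ have the same divisor on $\bP^3_{p'}$. They also have the same residue along $D$, so they are equal. Thus $\varphi$ is volume preserving.

\subsection{Proof of Proposition~\ref{prop:halphen}}
Put $\sigma=\theta\varphi\theta^{-1}$. By Lemma~\ref{lemm:compute} we have $\bb(\sigma)=[D,C]-[D,C']$. The curve $C'$ is not rational, so it appears on $\tilde V$. It is a component of the divisor cut out by the equation of $E'\sim5H-3E$, whose class is
\[
5M-3C\sim5L-5e'.
\]
Hence $C'$ is a smooth fiber of $Z'$.

If the two types were equal, Lemma~\ref{lemm:halphen} would give an isomorphism $Z\to Z'$ preserving $\Gamma$. It would identify the normal bundles $\cO_\Gamma(O-p)$ and $\cO_\Gamma(O-p')$. These are elements $\zeta$ and $\zeta^2$ of $\Pic^0(\Gamma)=\bG_m$, with $\zeta$ of order $5$. Automorphisms of $\Gamma$ act on $\Pic^0(\Gamma)$ as the identity or the inversion, and $\zeta^2\ne\zeta^{\pm1}$. So the types differ.\qed

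\begin{coro}\label{coro:halphen}
Theorem~\ref{theo:main} holds in case \textup{(1)}.
\end{coro}
\begin{proof}
Finite fields fall under case (2), treated below, so let $\Bbbk$ be infinite. The image of $\bb$ is a subgroup of a free abelian group, hence free. Since $j$ is not constant, the fibers of $Z$ give $|\Bbbk|$ distinct types, and each occurs in some element of the image. Each element involves finitely many types, so the rank is at least $|\Bbbk|$. It is at most $|\Bbbk|$, the cardinality of the group. Theorem~\ref{theo:vanish} concludes the proof.
\end{proof}

\section{$\bP^3$ with points of degree five}\label{sect:quintic}
In $\bP^2$ consider the conic $\Lambda=\{y_0y_2=y_1^2\}$ and the line $\Lambda'=\{y_1=0\}$. Let $P\in\Lambda$ be a separable closed point of degree $5$. Then $D_1=\Bl_P\bP^2$ is a quartic del Pezzo surface. Write $h$ for the class of a line, $e$ for the exceptional divisor, and $l,l'$ for the strict transforms of $\Lambda,\Lambda'$.

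\begin{prop}\label{prop:quintic}
Let $C\in|5h-2e|$ be a smooth genus one curve on $D_1$. There is a volume preserving quadro-cubic transformation $\varphi\colon Q\dashrightarrow\bP^3$ centered at $C$ whose source and target have tame charts $\theta$ and $\theta'$. We put $\sigma_C=\theta'\varphi\theta^{-1}$.
\end{prop}

\begin{prop}\label{prop:quinticb}
Assume that $\Bbbk$ has a separable extension of degree $5$. Then $P$ and a pencil in $|5h-2e|$ can be chosen so that the pencil defines a Halphen surface, has a smooth member over $\Bbbk$, and $\bb(\sigma_C)\ne0$ for every such member $C$.
\end{prop}

The boundary below is the one of \cite[Section 4]{LZ}. We construct it without generality assumptions, so that finite fields are allowed.

\subsection{Constructing the boundary}
Embed $D_1$ anticanonically in $\bP^4$, as the base locus of a pencil of quadrics. Then $l$ is a line and $l'$ is a twisted cubic. The curve $C$ is a quintic disjoint from $l$. It spans $\bP^4$, because $-K_{D_1}-C\sim-l$ is not effective.

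Let $o=(1:0:0)\in l\cap l'$. The hyperplane cutting out $l+l'$ is tangent to $D_1$ at $o$. So it equals $T_oQ$ for a unique quadric $Q$ of the pencil.

This quadric is smooth. Otherwise it is a cone over a smooth quadric surface, with vertex outside $D_1$. One of its two families of planes is singled out by the line $l$, and cuts a Galois invariant pencil of conics on $D_1$. But the invariant lattice $\bZ h\oplus\bZ e$, with $h^2=1$ and $e^2=-5$, has no nonzero isotropic vector.

Thus $D_2=Q\cap T_oQ$ is a cone with vertex $o$ over a smooth conic. Let $\omega_Q$ be a form on $Q$ with divisor $-D_1-D_2$. Let $\varphi$ be given by Lemma~\ref{lemm:link}, and equip its target with $\varphi_*\omega_Q$.

\subsection{Proof of Proposition~\ref{prop:quintic}}
Projection from $l$ makes $\Bl_lQ$ a $\bP^1$-bundle over $\bP^2$, and restricts to the blow-down on $D_1$. On this bundle, $\omega_Q$ has simple poles along $D_1$, $D_2$ and the exceptional divisor. The surface $D_2$ lies over $\Lambda'$. The other two are disjoint sections over $\bP^2\setminus\Lambda$. Over the torus $\{y_0=1,\ y_1(y_2-y_1^2)\ne0\}$, choose a fiber coordinate $z$ for which they are $0$ and $\infty$. Taking the residue along $D_1$ shows that, up to a constant,
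\begin{equation}\label{eq:chart}
\omega_Q=\frac{\dd z}{z}\wedge\frac{\dd y_1\wedge\dd y_2}{y_1(y_2-y_1^2)}.
\end{equation}
After scaling $\omega_Q$, the map $\theta=(z,y_1,y_2-y_1^2)$ is a tame chart.

The restriction of $E'$ to $D_1$ has class $5(3h-e)-3(5h-2e)=e$. Hence
\begin{equation}\label{eq:Ee}
E'\cap D_1=e,
\end{equation}
and $\varphi$ is a local isomorphism at $o$. The polar divisor of $\varphi_*\omega_Q$ consists of the plane $\varphi(D_1)$ and the cubic $\varphi(D_2)$. Their projectivized tangent cones at $\varphi(o)$ are a line and a smooth conic. These meet at two rational points, the directions of $l$ and $l'$. So in suitable affine coordinates the plane is $y_1=0$ and the cubic is $z=0$, where
\[
z=y_3(y_2-y_1^2)+f(y_1,y_2).
\]
Then $\varphi_*\omega_Q$ is a constant multiple of the right side of \eqref{eq:chart}. By Lemma~\ref{lemm:toric}(3), the constant is $\pm1$. So $\theta'=(z^{\pm1},y_1,y_2-y_1^2)$ is a tame chart.\qed

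\subsection{Constructing the pencil}
Let $\Bbbk'/\Bbbk$ be separable of degree $5$. We choose generators $\alpha,\beta$ of $\Bbbk'$ as follows.
\begin{itemize}
\item If $\Bbbk$ is infinite, take $\alpha$ with $\alpha^{31},\alpha^{33}\notin\Bbbk$, and $\beta=\alpha^2$. These conditions define a nonempty Zariski open subset of the $\Bbbk$-vector space $\Bbbk'$.
\item If $\Bbbk=\bF_q$ with $q\ge3$, let $\alpha$ generate $\Bbbk'^*$, and $\beta=\alpha^2$. The order of $\alpha$ modulo $\Bbbk^*$ is at least $121$, so again $\alpha^{31},\alpha^{33}\notin\Bbbk$.
\item If $\Bbbk=\bF_2$, let $\alpha$ generate $\Bbbk'^*\simeq\bZ/31$, and $\beta=\alpha^{28}$.
\end{itemize}
In all cases the norms satisfy $N(\beta)=N(\alpha)^2$. Put
\[
P=(1:\alpha:\alpha^2)\in\Lambda,\qquad P'=(1:0:-\beta)\in\Lambda'.
\]
Parametrize $\Lambda$ by $(1:a:a^2)$ and $\Lambda'$ by $(1:0:-b)$. Let $\alpha_i$ and $\beta_i$ be the conjugates. By the norm condition, $\prod(\alpha_i-a)^2$ and $\prod(\beta_i-b)$ glue to a section of $\cO(5)$ on $\Lambda\cup\Lambda'$, with divisor $2P+P'$.

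Let $Z$ be obtained from $D_1$ by blowing up $P'$, with exceptional divisor $e'$, and contracting $l$. The image $\Gamma$ of $l'$ is a nodal anticanonical curve. Its pullback $l'+2l\sim5h-2e-e'$ is trivial on $l+l'$. So $Z$ is a Halphen surface of index $1$, and its smooth fibers are smooth members of $|5h-2e|$ through $P'$. Its Picard rank over $\Bbbk$ is $2$.

\begin{lemm}
The surface $Z$ has a smooth fiber over $\Bbbk$.
\end{lemm}
\begin{proof}
We may assume $\Bbbk=\bF_q$. Suppose that a fiber over $\Bbbk$ is geometrically reducible. Since the Picard rank is $2$, Frobenius permutes its components transitively. The components have distinct classes, and Frobenius has order $5$ on the geometric Picard group. So there are five components, and they are lines in $\bP^2$.

Each of them becomes disjoint from $l$ and $l'$, so it passes through two points of $P$ and one point of $P'$. This means that $\beta=\alpha^{q^i+q^j}$ for some $0\le i<j\le4$. For $q\ge3$ this is impossible, as $2<q^i+q^j<q^5-1$. For $q=2$ it is impossible, as $28=4+8+16$.

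So all $q+1$ fibers over $\Bbbk$ are geometrically integral. A singular one has at least $q$ rational points. But $|Z(\Bbbk)|=(q^2+q+1)-q<q(q+1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quinticb}}
Let $C$ be a smooth fiber of $Z$ over $\Bbbk$. By \eqref{eq:Ee}, the flag of $C'$ is not on $D_1$. So Lemma~\ref{lemm:compute} gives
\[
\bb(\sigma_C)=[Z,C]-[D_2,C'].
\]
On the minimal resolution of $D_2$, the residue form has poles along a triangle. It consists of the $(-2)$-curve $\Sigma$, the fiber $l$, and the section $l'\sim\Sigma+3l$. Blow up $P=e\cap l$ and $P'\in l'$, with exceptional divisors $e_P$ and $e_{P'}$. Then contract $l'$, and then $\Sigma$. We get a surface $Z'$ of Picard rank $2$. The image $\Gamma'$ of $l$ is a nodal anticanonical curve of square $0$, and its pullback is
\[
l+2\Sigma+3l'\sim5H-e_P-3e_{P'}.
\]
The quintic section $E'\subset Q$ contains $P$ by \eqref{eq:Ee}, and has multiplicity at least $3$ at $P'\in C$. So the non-rational curve $C'$ is a component of a member of $|\Gamma'|$. Hence $Z'$ is a Halphen surface of index $1$, and $C'$ is a smooth fiber.

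Suppose that the two types are equal. We may pass to the perfect closure, which preserves our conditions on $\alpha$ and $\beta$. Lemma~\ref{lemm:halphen} gives a $\Bbbk$-isomorphism $(Z,\Gamma)\simeq(Z',\Gamma')$. The cone of curves of $Z$ is spanned by $\Gamma$ and $e'$, and that of $Z'$ by $\Gamma'$ and $e_P$. So $P'\in\Gamma$ is mapped to $P\in\Gamma'$. The smooth loci of $\Gamma$ and $\Gamma'$ are copies of $\bG_m$ with coordinates $b$ and $a$. Therefore
\[
\beta=\lambda\,\tau(\alpha)^{\pm1}\qquad\text{for some }\lambda\in\Bbbk^*,\ \tau\in\mathrm{Aut}(\Bbbk'/\Bbbk).
\]
If $\beta=\alpha^2$, then $\tau^5=1$ gives $\alpha^{32}\equiv\alpha^{\pm1}$ modulo $\Bbbk^*$, contrary to our choice. If $\Bbbk=\bF_2$, we get $28\equiv\pm2^i\pmod{31}$, which is false.\qed

\begin{coro}\label{coro:quintic}
Theorem~\ref{theo:main} holds in case \textup{(2)}.
\end{coro}
\begin{proof}
Combine Proposition~\ref{prop:quinticb} with Theorem~\ref{theo:vanish}. For infinite $\Bbbk$, the rank is computed as in Corollary~\ref{coro:halphen}.
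\end{proof}

\section{$\bP^n$ with elliptic surfaces}\label{sect:high}
Here $\Bbbk$ is arbitrary and $n\ge4$. For $g\in\Cr_n(\kb)$, let $c(g)$ be the sum of the birational classes of the divisors contracted by $g^{-1}$, minus the corresponding sum for $g$. By \cite[Lemma 2.2]{LS24}, $c$ is additive under composition of birational maps in any characteristic. In particular, it is a homomorphism that vanishes on pseudo-regularizable elements.

\begin{prop}\label{prop:high}
There are $\max(|\Bbbk|,\aleph_0)$ surfaces $\cC$, pairwise not stably birational over $\kb$, such that $[\cC\times\bP^{n-3}]$ occurs in $c(g)$ for some $g\in\Bir_\Bbbk(\bP^n,\omega_n)$.
\end{prop}

\subsection{Constructing the curves}
The elliptic curve
\[
J_b\colon\ y^2+(1-b)xy-by=x^3-bx^2
\]
has the point $(0,0)$ of order $5$, and multiplicative reduction at $b=0$. Let $J_b'$ be the quotient by this point. The dual isogeny gives an exact sequence
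\[
0\to\mu_5\to J'_b\to J_b\to0 .
\]
The function $j_0(b)=j(J_b')$ is not constant. Choose distinct primes $p_1,p_2$, different from the characteristic and larger than $24\deg j_0$. Choose $a\in\Bbbk^*$, and put
\[
b=a\,t^{p_1}(t-1)^{p_2},\qquad j=j_0\circ b\in\Bbbk(t).
\]
Let $m_0$ and $m_\infty$ be the multiplicities of $j_0$ at $0$ and $\infty$. The multiplicities of $j$ at $0,1,\infty$ are $m_0p_1$, $m_0p_2$ and $m_\infty(p_1+p_2)$, which are distinct. Elsewhere they are at most $2\deg j_0$, since $\dd b/\dd t$ has at most one further zero, and it is simple. So no nontrivial automorphism of $\bP^1_\kb$ preserves $j$.

For fixed $p_1,p_2$, the same argument shows that the functions attached to $a$ and $a'$ are equivalent under $\mathsf{PGL}_2(\kb)$ only if $j_0(as)=j_0(a's)$ identically in $s$. This leaves finitely many $a'$ for each $a$. Varying $a,p_1,p_2$, we get $\max(|\Bbbk|,\aleph_0)$ inequivalent functions $j$.

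Take a nonconstant separable polynomial $f\in\Bbbk[t]$ whose roots are places of good reduction. Let $C$ be the $J_b'$-torsor over $\Bbbk(t)$ induced by the class of $f$ in the flat cohomology group $\rH^1(\Bbbk(t),\mu_5)=\Bbbk(t)^*/\Bbbk(t)^{*5}$. It contains a $\mu_5$-torsor, which is a divisor of degree $5$.

The curve $C$ has no point over $\kb(t)$. Otherwise $f$ would be the class of the fiber of $J_b'\to J_b$ over a $\kb(t)$-point. Such a fiber extends to a $\mu_5$-torsor over each place of good reduction. The valuation of $f$ there would be divisible by $5$, which is false.

So $C$ has order and index $5$, over $\Bbbk(t)$ and over $\kb(t)$. As $j$ is not constant, the automorphism group of $J_b'$ is $\{\pm1\}$. The class of $C'=\Pic^2_C$ is $2[C]\ne\pm[C]$. Hence $C$ and $C'$ are not isomorphic over $\kb(t)$.

\subsection{Constructing the maps}
Embed $C$ in $\bP^4$ by its divisor of degree $5$. A general projection over the infinite field $\Bbbk(t)$ maps it birationally to a nodal plane quintic \cite[IV.3]{Ha}. The nodes form an \'etale scheme $P$ of degree $5$. A closed point of degree $d$ in $P$ gives a divisor of degree $2d$ on $C$, so $P$ is a single closed point.

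No three nodes are collinear, so $P$ lies on a unique conic, which is smooth. Having a point of odd degree, this conic is projectively equivalent to $\Lambda$. So Proposition~\ref{prop:quintic} applies over $\Bbbk(t)$, and gives $\sigma_C\in\Bir_{\Bbbk(t)}(\bP^3,\omega_3)$.

Regard $\sigma_C\times\mathrm{id}$ as a birational automorphism of $\bP^1_t\times\bP^3\times\bP^{n-4}$ over $\Bbbk$. It preserves $\frac{\dd t}{t}\wedge\omega_3\wedge\omega_{n-4}$, so it defines an element $g\in\Bir_\Bbbk(\bP^n,\omega_n)$.

\subsection{Proof of Proposition~\ref{prop:high}}
Let $\cC$ and $\cC'$ be the relatively minimal elliptic surfaces over $\kb$ with generic fibers $C$ and $C'$. The fibers over points of $\bP^1_t$ are rational, and so are the exceptional divisors coming from the tame charts. Hence, for some $m\in\bZ$,
\[
c(g)=[\cC\times\bP^{n-3}]-[\cC'\times\bP^{n-3}]+m[\bP^{n-1}].
\]

The number $12\chi(\cO_\cC)$ is the degree of the minimal discriminant of the Jacobian fibration \cite[Chapter V]{CoD}. It is at least $\deg j>24$, so $p_g(\cC)\ge2$. Regular $2$-forms on $\cC$ are the sections of a line bundle on $\bP^1_t$, so their ratios generate $\kb(t)$. The same holds for $\cC'$.

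Regular $2$-forms are birational invariants of smooth projective varieties, and those on $\cC\times\bP^{n-3}$ come from $\cC$. So this product is not rational. Moreover, a birational map between two such products preserves the subfield $\kb(t)$. It then induces an isomorphism of the genus one generic fibers over an automorphism of $\kb(t)$, and this automorphism matches the $j$-invariants.

For $\cC$ and $\cC'$, the automorphism would preserve $j$ and be trivial, which contradicts $C\not\simeq C'$. So $[\cC\times\bP^{n-3}]$ has coefficient $1$ in $c(g)$. By the same argument, inequivalent functions $j$ give surfaces that are not stably birational.\qed

\begin{coro}\label{coro:high}
Theorem~\ref{theo:main} holds in case \textup{(3)}.
\end{coro}
\begin{proof}
By Proposition~\ref{prop:high}, the image of $\Bir_\Bbbk(\bP^n,\omega_n)$ under $c$ is free abelian of rank $\max(|\Bbbk|,\aleph_0)$.
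\end{proof}

\section{$\bP^3$ with plane quartics}\label{sect:proper}
Assume that the characteristic of $\Bbbk$ is not $2$. By Poonen \cite{Po}, there is a smooth plane quartic $C=\{f(x_1,x_2)=0\}$ over $\Bbbk$ with no nontrivial automorphism over $\kb$. Let $\Theta$ be the oriented type of the flag $(\{x_3=\infty\},C)$.

\begin{prop}\label{prop:proper}
The homomorphism $\ind_\Theta\colon\Bir_\Bbbk(\bP^3,\omega_3)\to\bZ$ is surjective. It vanishes on every map conjugate to a pseudo-automorphism of a proper variety.
\end{prop}
\begin{proof}
The space $\rH^0(K_{\bP^2}+C)$ consists of the $2$-forms with at most a simple pole along $C$ and no pole along any other divisorial valuation. A birational self-map of $\bP^2$ that preserves $C$ preserves this space. So it is linear, and therefore trivial.

The residues of $\omega$ along $x_3=0$ and $x_3=\infty$ are opposite. It follows that $(\{x_3=0\},C)\notin\Theta$. The mutation $x_3\mapsto fx_3$ of $\bG_m^2\times\bP^1$ blows up $C\times\{\infty\}$ and blows down to $C\times\{0\}$. By Lemma~\ref{lemm:compute}, its index is $1$.

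Now let $g$ be a pseudo-automorphism of a proper model $U$, and suppose that $\ind_\Theta(g)\ne0$. By Proposition~\ref{prop:shift}, a power $\gamma$ of $g$ shifts an axis $(F_j)$ with $\rho^+\in\Theta$. It fixes $\rho^+$, so it acts trivially on $D^+$. By Proposition~\ref{prop:axis}(2), it preserves the subfield $\kb(B)$. This field embeds in $\kb(D^+)$, so $\gamma$ acts trivially on it too.

Thus $\gamma$ acts on the finite extension
\[
K'=K\otimes_{\kb(B)}\kb(D^+)=\kb(D^+)(z),
\]
where $z=0$ is the tautological section and $z=\infty$ is the other point of $\Delta$. It acts by $z\mapsto uz$, with $u\in\kb(D^+)^*$.

Suppose that $u$ is not constant. The normalization of $U$ in $K'$ is proper, so $u$ vanishes there along a finite nonempty set of prime divisors. The map $\gamma$ permutes them, so some $\gamma^m$ with $m>0$ fixes one, say $E$. Then $v_E(z)=v_E(u^mz)>v_E(z)$, which is absurd.

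So $u$ is constant. For a local equation $z_0\in K$ of $D^+$, the function $\gamma^*z_0/z_0$ restricts to $u$ on $D^+$. By \eqref{eq:limit}, we get $v_{F_j}(\gamma^*z_0)=v_{F_j}(z_0)$ for $j\gg0$. But $v_{F_j}(z_0)$ is strictly increasing for $j\gg0$, and $\gamma$ shifts the $F_j$. This is a contradiction.
\end{proof}

\begin{coro}\label{coro:proper}
Theorem~\ref{theo:proper} holds.
\end{coro}
\begin{proof}
Use Proposition~\ref{prop:proper} for $n=3$ and Corollary~\ref{coro:high} for $n\ge4$. The torus acts regularly on $\bP^n$, and every element of finite order acts regularly on some projective model.
\end{proof}

\end{document}
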